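\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\plac}{\mathsf{plac}}
\newcommand*{\hypo}{\mathsf{hypo}}
\newcommand*{\sylv}{\mathsf{sylv}}
\newcommand*{\stal}{\mathsf{stal}}
\newcommand*{\taig}{\mathsf{taig}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title[Diameters of cyclic shift graphs]{Diameters of cyclic shift graphs of sylvester, taiga, and related monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
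  Two elements of a monoid are adjacent in its cyclic shift graph when they have the forms $xy$ and $yx$. Cain and
  Malheiro showed, by a long case analysis of binary search trees, that for the sylvester monoid of rank $n$ the largest
  diameter of a connected component of this graph is $n-1$ or $n$, and they conjectured that it is $n-1$. This paper
  gives a short proof of their theorem that uses only the defining relations and that also establishes the conjecture.
  The same exact value follows at once for the taiga monoid, where it was also conjectured, and for the hypoplactic
  monoid, where it was known. Brief proofs of the known diameter bounds for the plactic and stalactic monoids are
  included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{cyclic shift} in a monoid $M$ replaces a product $xy$ by $yx$. Taking the elements of $M$ as vertices and the
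cyclic shifts as edges gives the \emph{cyclic shift graph} $K(M)$. For the plactic monoid, Lascoux \& Sch\"utzenberger
\cite[\S~4]{ls} found that two elements are connected in this graph exactly when they have the same evaluation, and
Choffrut \& Merca\c{s} \cite[Theorem~17]{chm} bounded the distance between them by $2n-2$ in rank $n$.

Cain \& Malheiro \cite{cm} took up the same questions for other monoids of combinatorial objects. Their principal result
concerns the sylvester monoid $\sylv_n$, whose elements are binary search trees. The components of $K(\sylv_n)$ are
again the evaluation classes, as they had shown in \cite{cmconj}, and the largest diameter of a component is $n-1$ or
$n$. They deduced the same bounds for the taiga monoid, and on computational evidence conjectured the value $n-1$ for
both monoids. Their proof of the upper bound \cite[Proposition~6.12]{cm} rests on six lemmata about repeated labels in
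trees, and maintains four conditions through an induction step with ten sub-cases, several of which divide further. A
shorter account \cite{cmwords} covers only words without repeated symbols.

This paper proves the upper bound $n-1$, for arbitrary evaluations, by a short recursion on words. The theorem of Cain
\& Malheiro and their conjecture both follow (Theorem~\ref{thm:sylv}). Because the bound is sharp, it also gives the
exact values for two quotients of the sylvester monoid, the taiga and hypoplactic monoids, with no further
construction. Table~\ref{tbl:results} lists the results. The exact values for $\sylv_n$ and $\taig_n$ appear to be new.

\begin{table}[ht]
  \centering
  \caption{Largest diameter of a component in rank $n \geq 3$.}
  \label{tbl:results}
  \begin{tabular}{llll}
    \toprule
    \textit{Monoid} & \textit{Result of \cite{cm}} & \textit{Proved here} & \textit{See} \\
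    \midrule
    $\sylv_n$ & $n-1$ or $n$    & $n-1$           & \S~\ref{sec:sylv} \\
    $\taig_n$ & $n-1$ or $n$    & $n-1$           & \S~\ref{sec:taig} \\
    $\hypo_n$ & $n-1$           & $n-1$           & \S~\ref{sec:hypo} \\
    $\plac_n$ & $n-1$ to $2n-3$ & $n-1$ to $2n-3$ & \S~\ref{sec:plac} \\
    $\stal_n$ & $3$             & $3$             & \S~\ref{sec:stal} \\
    \bottomrule
  \end{tabular}
\end{table}

Several ideas are taken from \cite{cm}. The plan of assembling the target tree in postfix order, with one shift for each
distinct symbol, is theirs. The frames used below play the role of their pruned subtrees $D_h$, and the condition on
inversions in Proposition~\ref{prop:build} corresponds to their condition P4. The lower bound uses the last term of their
cocharge sequence. The simplification has two sources: everything built so far is contracted to a single symbol, and one
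rule for cutting a cyclic word replaces the analysis of where repeated symbols lie. Sections~\ref{sec:plac}
and~\ref{sec:stal} are condensed forms of arguments in \cite{chm,cm}, included so that the whole table is proved here.
Only the standard descriptions of the monoids are assumed.

\section{Preliminaries}

\subsection{Alphabets and words}

Words are over $\aA = \{1 < 2 < \ldots\}$, and $\aA_n = \{1,\ldots,n\}$. The empty word is $\eps$. The number of
occurrences of $a$ in $w$ is $|w|_a$, and the list of these numbers is the \emph{evaluation} of $w$. Say that $w$
\emph{covers} $u$ if $|w|_a \geq |u|_a$ for all $a$. Write $w_{\leq b}$ for the subsequence of $w$ formed by its symbols
that are at most $b$, and define $w_{<b}$, $w_{\geq b}$, and $w_{>b}$ likewise. A word is \emph{standard} if it is a
permutation of $12\cdots n$ for some $n$.

\subsection{Cyclic shifts}

Each monoid below is the quotient of $\aA^*$ (or, in rank $n$, of $\aA_n^*$) by a congruence $\equiv$ that preserves
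evaluation and depends only on the relative order of symbols. A word with $k$ distinct symbols may therefore be assumed
to use exactly $1,\ldots,k$.

The words $xy$ and $yx$ are \emph{rotations} of each other. Write $u \sim w$ if $u \equiv xy$ and $w \equiv yx$ for some
words $x,y$, and write $u \sim^m w$ if $u$ and $w$ represent vertices at distance at most $m$ in the cyclic shift graph.
Shifts preserve evaluation, so each component lies within one evaluation class.

\subsection{Inversions}

A word has an \emph{inversion at $i$} if some symbol $i+1$ stands to the left of some symbol $i$.

\begin{lemma}
  \label{lem:lower}
  Suppose that congruent standard words always have the same inversions. Then any path from $12\cdots n$ to
  $n\cdots 21$ in the cyclic shift graph has length at least $n-1$.
\end{lemma}

\begin{proof}
  Let $xy$ be standard. Passing to $yx$ creates an inversion at $i$ when $i$ is in $x$ and $i+1$ is in $y$, destroys one
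  when $i$ is in $y$ and $i+1$ is in $x$, and changes nothing else. As $i$ increases these two events alternate, so the
  number of inversions changes by at most $1$. The two given words have $0$ and $n-1$ inversions.
\end{proof}

\section{Sylvester monoid}
\label{sec:sylv}

\subsection{Preliminaries}

The \emph{sylvester monoid} $\sylv$ of Hivert, Novelli \& Thibon \cite{hnt} is defined by the relations
\begin{equation}
  \label{eq:sylv}
  cavb \equiv acvb \qquad (a \leq b < c,\ v \in \aA^*).
\end{equation}
Its elements correspond to binary search trees, a tree being represented by any word that lists children before their
parents. Trees serve here only as motivation.

\subsection{Lower bound for diameters}

\begin{lemma}
  \label{lem:inv}
  Congruent words have the same inversions. In particular, the conclusion of Lemma~\ref{lem:lower} holds in $\sylv_n$.
\end{lemma}

\begin{proof}
  A relation \eqref{eq:sylv} changes only the order of one $a$ and one $c$, so it could affect an inversion only if
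  $c = a+1$. But then $b = a$, and both sides have an inversion at $a$.
\end{proof}

\subsection{Upper bound for diameters I: Overview}

Up to congruence, the target word ends in a \emph{frame}, which is a postfix reading of its tree with some repeated
symbols left out. A frame spanning the symbols strictly between $p$ and $q$ can be built at the end of a word with one
shift for each of those symbols. First build the left subtree and contract it, with all smaller symbols, to a single
symbol. Then build the right subtree, and finally attach the root. One shift brings the target into a form in which the
least and greatest symbols need no shifts of their own, so the total is $1 + (n-2)$.

\begin{example}
  In \cite[Example~6.4]{cm}, the words $13254$ and $23541$ are joined by five shifts. The construction below uses four.
  The frames built along the way are underlined.
  \begin{align*}
    13254 &\equiv 3\cdot 1254 \sim 1254\cdot 3 = 1254\,\underline{3} \\
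          &\equiv 54\cdot 123 \sim 123\cdot 54 \equiv 512\,\underline{34} \\
          &\equiv 12\cdot 534 \sim 534\cdot 12 \equiv 51\,\underline{342} \\
          &\equiv 3541\cdot 2 \sim 2\cdot 3541 = 23541.
  \end{align*}
\end{example}

\subsection{Upper bound for diameters II: Properties of words}

The relations \eqref{eq:sylv} say that, to the left of a symbol $b$, the symbols that are at most $b$ commute with those
greater than $b$. So if $v$ contains $b$, then $xv \equiv x_{\leq b}x_{>b}v$ for every word $x$, and hence
\[
  x_{\leq b} \equiv y_{\leq b} \ \text{ and } \ x_{>b} \equiv y_{>b} \quad\Longrightarrow\quad xv \equiv yv.
\]
An application of this rule will be called \emph{separation at $b$}.

\begin{definition}
  Let $1 \leq p < q$. If $q = p+1$, the only \emph{$(p,q)$-frame} is $\eps$. Otherwise, the $(p,q)$-frames are the words
  \begin{equation}
    \label{eq:frame}
    L\,r^e\,R\,q^f\,r,
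  \end{equation}
  where $p < r < q$, the word $L$ is a $(p,r)$-frame, $R$ is an $(r,q)$-frame, and $e,f \geq 0$, with $e = 0$ if
  $L = \eps$ and $f = 0$ if $R = \eps$.
\end{definition}

Thus a $(p,q)$-frame contains each of $p+1,\ldots,q-1$, and no other symbol except possibly $q$.

\begin{lemma}
  \label{lem:frame}
  Let $w$ be a word over $\{p+1,\ldots,q\}$ containing each of $p+1,\ldots,q-1$. Then $w \equiv xFq^g$ for some word
  $x$, some $(p,q)$-frame $F$, and some $g \geq 0$, with $g = 0$ if $F = \eps$.
\end{lemma}

\begin{proof}
  If $q = p+1$, take $x = w$. Otherwise $w = vrq^g$ with $p < r < q$. Induction on $q-p$ gives
  $v_{\leq r} \equiv x_1Lr^e$ and $v_{>r} \equiv x_2Rq^f$, with $L,R,e,f$ as in \eqref{eq:frame}. By separation at $r$,
  $vr \equiv x_1x_2\,Lr^eRq^fr$.
\end{proof}

The next lemma is the rule for cutting a word, and the one after it uses this rule to attach a root.

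\begin{lemma}
  \label{lem:cut}
  Suppose that $y$ contains $r-1$ and that $1 \leq d \leq |y|_r$. Then $y \equiv srt$ for some words $s,t$ such that, in
  $tsr$, exactly $d$ symbols $r$ follow the last $r-1$.
\end{lemma}

\begin{proof}
  Write $y = y'(r-1)y''$, displaying the last $r-1$. By separation at $r-1$, $y \equiv y'_{\geq r}By''$, where the block
  $B = y'_{<r}(r-1)$ contains every $r-1$ and no $r$. Read this word cyclically, starting from $B$, and cut it just
  after the $d$-th symbol $r$.
\end{proof}

\begin{lemma}
  \label{lem:root}
  Let $R$ be an $(r,q)$-frame, let $d \geq 1$ and $f \geq 0$, and let $v$ cover $(r-1)r^dq^f$. If $R = \eps$, assume that
  $f = 0$; if $R \neq \eps$, assume that $v$ has no inversion at $r$. Then
  \[
    vR \sim x\,Rq^fr
  \]
  for some word $x$ in which exactly $d-1$ symbols $r$ follow the last $r-1$.
\end{lemma}

\begin{proof}
  If $R = \eps$, apply Lemma~\ref{lem:cut} to $v$ and take $x = ts$.

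  Otherwise $R$ contains $q-1$ and $r+1$. Let $z$ be the shortest prefix of $v_{\geq q}$ containing $f$ symbols $q$, and
  let $y = v_{\leq r+1}$. Separation at $q-1$ and then at $r+1$ gives $vR \equiv zyv'R$, where all symbols of $v'$ exceed
  $r+1$. Take $y \equiv srt$ as in Lemma~\ref{lem:cut}. By Lemma~\ref{lem:inv}, $srt$ has no inversion at $r$, so every
  symbol of $s$ is at most $r$. Therefore
  \[
    vR \equiv zsr\cdot tv'R \;\sim\; tv'R\cdot zsr \;\equiv\; tv's\,Rz\,r \;\equiv\; tv'sz_{>q}\,Rq^fr.
  \]
  The penultimate step is separation at $r$. The last is separation at the final symbol $q$ of $z$, and is trivial if
  $f = 0$. The word $x = tv'sz_{>q}$ is as required, since $x_{\leq r} = (ts)_{\leq r}$.
\end{proof}

\subsection{Upper bound for diameters III: Result}

\begin{proposition}
  \label{prop:build}
  Let $F$ be a non-empty $(p,q)$-frame and let $w$ cover the word $pF$. Then $w \sim^{q-p-1} xF$ for some word $x$ with
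  no inversion at $p$.
\end{proposition}

\begin{proof}
  Use induction on $q-p$, and write $F = Lr^eRq^fr$ as in \eqref{eq:frame}.

  \smallskip
  \noindent\textit{The left subtree.} If $L = \eps$, so that $r-1 = p$, put $w' = w$ and $d = |w|_r$. Otherwise,
  induction and separation at $r-1$ give
  \begin{equation}
    \label{eq:left}
    w \sim^{r-p-1} yL \equiv y_{\geq r}\,\Lambda, \qquad\text{where } \Lambda = y_{<r}L
  \end{equation}
  and $y$ has no inversion at $p$. In this case contract $\Lambda$ to the single symbol $r-1$: put
  $w' = y_{\geq r}(r-1)$ and $d = e+1$. In both cases $w'$ covers $(r-1)r^dRq^f$.

  \smallskip
  \noindent\textit{The right subtree and the root.} If $R = \eps$, put $v = w'$. Otherwise, induction gives
  $w' \sim^{q-r-1} vR$, where $v$ has no inversion at $r$. In both cases Lemma~\ref{lem:root} applies, and so
  \begin{equation}
    \label{eq:right}
    w' \sim^{q-r} x\,Rq^fr,
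  \end{equation}
  where exactly $d-1$ symbols $r$ follow the last $r-1$ in $x$. If $L = \eps$, these are all the symbols $r$ in $x$.
  Then $x$ has no inversion at $p$, and \eqref{eq:right} is the assertion.

  \smallskip
  \noindent\textit{Undoing the contraction.} Suppose that $L \neq \eps$. In every word on the path \eqref{eq:right},
  $r-1$ is the least symbol and occurs just once. In particular $x_{\leq r} = r^j(r-1)r^e$ for some $j$, so by separation
  at $r$ the path ends at $x_{>r}\,r^j(r-1)r^eRq^fr$.

  Substitute $\Lambda$ for $r-1$ all along the path. This takes rotations to rotations, and it also respects each use of
  a relation \eqref{eq:sylv}. Indeed, the unique least symbol can be neither $b$ nor $c$. If it is $a$, then $b \geq r$,
  so no symbol of $\Lambda$ exceeds $b$, and $\Lambda$ commutes with $c$ by separation at $b$. Hence
  \[
    y_{\geq r}\,\Lambda \;\sim^{q-r}\; x_{>r}\,r^j\Lambda\,r^eRq^fr \;=\; x_{>r}\,r^jy_{<r}\,F.
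  \]
  Together with \eqref{eq:left}, this is a path from $w$ of length at most $q-p-1$. Since $p+1 < r$ and $y$ has no
  inversion at $p$, neither has $x_{>r}\,r^jy_{<r}$.
\end{proof}

\begin{proposition}
  \label{prop:upper}
  If $u$ and $w$ have the same evaluation and contain $k \geq 1$ distinct symbols, then $u \sim^{k-1} w$.
\end{proposition}

\begin{proof}
  Assume the symbols are $1,\ldots,k$. If $k = 1$, then $u = w$. If $k = 2$, separation at the last $1$ puts each word
  in the form $2^i1^m2^j$, and two such words with the same evaluation are rotations of each other.

  Let $k \geq 3$. The one-symbol word $2$ is a $(1,3)$-frame, so Proposition~\ref{prop:build} gives $u \sim v2$, where
  $v$ has no inversion at $1$. By Lemma~\ref{lem:frame}, $v_{>2} \equiv xRk^f$ for a $(2,k)$-frame $R$, with $f = 0$ if
  $R = \eps$. Then $F = Rk^f2$ is a $(1,k)$-frame, and separation at $2$ gives $v2 \equiv yF$ with $y = v_{\leq 2}\,x$.
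  Now apply Proposition~\ref{prop:build} to $w$ and $F$. The result is
  \[
    u \sim yF \qquad\text{and}\qquad w \sim^{k-2} y'F,
  \]
  where $y$ and $y'$ have the same evaluation and neither has an inversion at $1$.

  Any factor $ca$ of $y$ or $y'$ with $c > a$ is different from $21$, so one of the symbols $b \in \{2,\ldots,k-1\}$ of
  $F$ satisfies $a \leq b < c$. Thus \eqref{eq:sylv} allows $ca$ to be replaced by $ac$, and this creates no inversion
  at $1$. Repeating the step sorts $y$ and $y'$ into the same weakly increasing word. Hence $yF \equiv y'F$, and
  $u \sim^{k-1} w$.
\end{proof}

Lemma~\ref{lem:inv} and Proposition~\ref{prop:upper} together prove the main result.

\begin{theorem}
  \label{thm:sylv}
  \leavevmode
  \begin{enumerate}
  \item The components of $K(\sylv)$ are the evaluation classes.
  \item The largest diameter of a component of $K(\sylv_n)$ is exactly $n-1$.
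  \end{enumerate}
\end{theorem}

\section{Taiga monoid}
\label{sec:taig}

The \emph{taiga monoid} $\taig$ \cite[\S~5]{priez} is the quotient of $\sylv$ by the further relations
$bavb \equiv abvb$, for $a,b \in \aA$ and $v \in \aA^*$. Cyclic shifts pass to quotients, so
Proposition~\ref{prop:upper} holds in $\taig$. The further relations never apply to a standard word, so
Lemma~\ref{lem:lower} applies just as it does in $\sylv$. This proves the following.

\begin{theorem}
  The components of $K(\taig)$ are the evaluation classes, and the largest diameter of a component of $K(\taig_n)$ is
  exactly $n-1$.
\end{theorem}

\section{Hypoplactic monoid}
\label{sec:hypo}

Two words whose symbols are exactly $1,\ldots,k$ are equal in the \emph{hypoplactic monoid} $\hypo$ if and only if they
have the same evaluation and the same inversions \cite{kt}, \cite[\S~4.2]{novelli}. By Lemma~\ref{lem:inv}, $\hypo$ is a
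quotient of $\sylv$, and so Proposition~\ref{prop:upper} holds in $\hypo$. Lemma~\ref{lem:lower} applies directly. This
proves the following.

\begin{theorem}
  The components of $K(\hypo)$ are the evaluation classes, and the largest diameter of a component of $K(\hypo_n)$ is
  exactly $n-1$.
\end{theorem}

\section{Plactic monoid}
\label{sec:plac}

The \emph{plactic monoid} $\plac$ is defined by the relations $acb \equiv cab$ for $a \leq b < c$ and $bac \equiv bca$
for $a < b \leq c$. Two words are congruent exactly when Schensted insertion gives them the same Young tableau, and a
tableau is represented by the concatenation of its rows from bottom to top \cite[Ch.~5]{lothaire}.

\begin{proposition}
  The components of $K(\plac)$ are the evaluation classes. For $n \geq 2$, the largest diameter of a component of
  $K(\plac_n)$ is at least $n-1$ and at most $2n-3$.
\end{proposition}

\begin{proof}
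  In a standard word, a defining relation never exchanges consecutive integers, so Lemma~\ref{lem:lower} applies.

  Represent a tableau by $\sigma\rho$, where $\rho$ is its top row, and suppose that $\rho$ contains all its symbols that
  are at most $j$. This is always true for $j = 1$. Then $(\rho\sigma)_{\leq j+1}$ is weakly increasing. A symbol is
  bumped only by a smaller symbol inserted later, so in the tableau of $\rho\sigma$ the top row contains all symbols that
  are at most $j+1$. Thus $n-1$ shifts lead from any element to the one-row tableau with the same evaluation. Only one
  word represents that tableau, so any two of its neighbours are adjacent. The distance between two elements with the
  same evaluation is therefore at most $(n-2)+1+(n-2)$.
\end{proof}

\section{Stalactic monoid}
\label{sec:stal}

Two words are equal in the \emph{stalactic monoid} $\stal$ when they have the same evaluation and the rightmost
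occurrences of their symbols come in the same order (see \cite{hntcomm}; the left--right convention is that of
\cite{priez}). Let $\iota(w)$ be the subsequence of $w$ formed by the symbols that occur only once.

\begin{proposition}
  Words $u$ and $w$ lie in the same component of $K(\stal)$ if and only if they have the same evaluation and $\iota(u)$
  is a rotation of $\iota(w)$. The largest diameter of a component of $K(\stal_n)$ is $n-1$ for $n \leq 2$ and $3$ for
  $n \geq 3$.
\end{proposition}

\begin{proof}
  The congruence preserves $\iota$ and a shift rotates it, so the condition is necessary. Conversely, suppose that the
  evaluations agree and that $\iota(u) = st$ and $\iota(w) = ts$. Let $\beta$ list the repeated symbols once each, and
  let $\gamma$ list their remaining occurrences, both in weakly increasing order. Deleting the leftmost occurrence of
  each repeated symbol from $u$ leaves a word $u'$ with $u \equiv \beta u' \sim u'\beta \equiv st\gamma\beta$. In the
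  same way $w \sim ts\gamma\beta$. So
  \[
    u \sim s\gamma\cdot t\beta \sim t\beta\cdot s\gamma \sim w,
  \]
  and every component has diameter at most $3$.

  The words $3312$ and $3321$ lie in one component, and each is alone in its congruence class. The order of rightmost
  occurrences is a rotation of $123$ in every rotation of the first, and a rotation of $213$ in every rotation of the
  second. Hence their distance is $3$. For $n \leq 2$, an evaluation class consists of the adjacent elements $1^i2^j$ and
  $2^j1^i$, which differ exactly when $i,j > 0$.
\end{proof}

\section{Questions}

The separation rule fails in the plactic monoid, so the method of Section~\ref{sec:sylv} leaves open the remaining
diameter conjecture of \cite{cm}.

\begin{question}
  Does every component of $K(\plac_n)$ have diameter at most $n-1$?
\end{question}

\end{document}
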